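\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}[section]

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\rest}{rest}
\DeclareMathOperator{\tail}{tail}
\DeclareMathOperator{\head}{head}
\newcommand{\N}{\mathbb N}
\newcommand{\Nstar}{\mathbb N^*}
\newcommand{\E}{\mathcal E}
\newcommand{\res}{{\restriction}}
\newcommand{\bb}{\mathfrak b}
\newcommand{\cc}{\mathfrak c}
\newcommand{\pp}{\mathfrak p}

\title[Tie-points everywhere and of prescribed type]
{Tie-points of $\Nstar$, everywhere and of prescribed type}
\author{Claude}
\date{Autonomous unpublished manuscript}
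\keywords{tie-point, involution, $C^*$-embedding, Martin's Axiom}
\subjclass[2020]{03E35, 03E50, 54D40}

\begin{document}

\begin{abstract}
Fine and Gillman proved from CH that no proper dense subspace of
$\Nstar=\beta\N\setminus\N$ is $C^*$-embedded. We show that this is
consistent with Martin's Axiom and an arbitrarily large continuum. In our
model every point is a tie-point, every non-empty closed nowhere dense set
is a tie-set, and the symmetric tie-points are exactly the
$P_\cc$-points. We also show that, for any set $\Lambda$ of regular
uncountable cardinals, there is a ccc extension satisfying $\pp=\cc$ in
which the $\bb$-types below $\cc$ of tie-points are exactly the pairs
$(\kappa,\kappa)$ with $\kappa\in\Lambda$, each realized by the unique
fixed point of an involution. In particular $\pp>\omega_1$ does not
exclude tie-points of $\bb$-type $(\omega_1,\omega_1)$, which answers a
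question of Dow and Shelah.
\end{abstract}

\maketitle

\section{Introduction}

Removing a point $x$ from $\Nstar$ may leave a space that falls into two
disjoint open sets, both accumulating at $x$. Following Dow and Shelah
\cite{DS1}, we then call $x$ a \emph{tie-point} and write
$\Nstar=A\bowtie_xB$, where $A$ and $B$ are the closures of the two open
sets. The tie-point is \emph{symmetric} if $A$ and $B$ can be chosen so
that an involution of $\Nstar$ exchanges them. Such an involution fixes
only $x$, and so is a non-trivial autohomeomorphism. A non-empty closed
set $K$ is a \emph{tie-set} if its complement is the union of two disjoint
open sets whose closures both contain $K$. Tie-sets are nowhere dense.

We consider two problems: how many points can be tie-points, and how
different from one another tie-points can be.

The first goes back to Fine and Gillman \cite{FG}. Under CH every point is
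a tie-point, and therefore no proper dense subspace of $\Nstar$ is
$C^*$-embedded. Van Douwen, Kunen and van Mill \cite{vDKvM} gave a model
of $\mathrm{MA}+\cc=\omega_2$ in which $\Nstar\setminus\{x\}$ is
$C^*$-embedded for every $x$, so that there are no tie-points. The same
holds under PFA. In the Miller model $\Nstar\setminus\{x\}$ is
$C^*$-embedded for some points but not for others \cite{Dow97}; see also
\cite[Question 15]{HvM}. Veli\v ckovi\'c \cite{Vel} forced a symmetric
tie-point while keeping $\mathrm{MA}+\cc=\omega_2$, and variants of his
poset add individual tie-points with special properties \cite{DS2,Dow24}.
Involutions in countable support extensions are studied in \cite{BD}.

Theorem \ref{main1} shows that the full conclusion of Fine and Gillman is
consistent with MA and an arbitrarily large continuum. In that model every
non-empty closed nowhere dense set is a tie-set and every $P_\cc$-point is
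a symmetric tie-point. The difficulty is that an iteration of length $\cc$
has to take care of $2^\cc$ points. The closest earlier theorem of this
kind that we know is that of Stepr\=ans \cite{St}: it is consistent with
$\mathrm{MA}+\neg\mathrm{CH}$ that the autohomeomorphisms act transitively
on the $P_\cc$-points.

For the second problem we use an invariant from \cite{DS1}.

\begin{definition}
For closed $A\subset\Nstar$ let $\mathcal I_A=\{a\subset\N:a^*\subset A\}$.
Let $\bb(\mathcal I_A)$ be the least size of a subfamily with no
$\subset^*$-bound in $\mathcal I_A$. A tie-point $x$ has \emph{$\bb$-type}
$(\mu,\nu)$, where $\mu\le\nu$, if $\Nstar=A\bowtie_xB$ for some $A,B$ with
$\bb(\mathcal I_A)=\mu$ and $\bb(\mathcal I_B)=\nu$. The type is
\emph{below $\cc$} if $\nu<\cc$.
\end{definition}

Dow and Shelah looked for symmetric tie-points of several prescribed
types, with the mixed types omitted, because these yield unusual 2-to-1
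images of $\Nstar$. Using GCH and higher Souslin trees they obtained a
prescribed spectrum of tie-\emph{sets}, and they showed that their
construction does not give the corresponding tie-points. They also asked
whether $\pp>\omega_1$ rules out tie-points of $\bb$-type
$(\omega_1,\omega_1)$ \cite[Question 1.3]{DS1}.

Theorem \ref{main2} gives symmetric tie-\emph{points} of $\bb$-type
$(\kappa,\kappa)$ for all $\kappa$ in an arbitrary set of regular
uncountable cardinals, and no other types below $\cc$. Since $\pp=\cc$ in
the model, the answer to their question is negative. The theorem concerns
$\bb$-types only. The finer $\bb\delta$-types of \cite{DS1} are at least
$\pp$ for tie-points. Moreover, if $\mathcal I_A$ is generated by a chain
of regular length $\kappa$, then $\kappa\in\{\bb,\mathfrak d\}$ by
\cite{DS3}. Our theorem shows that $\bb$-types obey no such restriction.

Types are omitted by means of gaps. A \emph{$(\mu,\nu)$-pregap} consists
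of $\subset^*$-increasing sequences $\langle a_\alpha:\alpha<\mu\rangle$
and $\langle b_\beta:\beta<\nu\rangle$ with every $a_\alpha\cap b_\beta$
finite. It is \emph{separated} if some set almost contains each $a_\alpha$
and is almost disjoint from each $b_\beta$.

\begin{proposition}\label{gap}
If $x$ has $\bb$-type $(\mu,\nu)$, then $\mu$ and $\nu$ are regular, and
there is an unseparated $(\mu,\nu)$-pregap whose trace on each $C\notin x$
is separated.
\end{proposition}

\begin{proof}
Neither $\mathcal I_A$ nor $\mathcal I_B$ has a largest element mod
finite. By the minimality of $\mu$ and $\nu$, these cardinals are regular
and the ideals contain unbounded chains of these lengths. If $C\notin x$,
then $C=a\cup b$ with $a\in\mathcal I_A$ and $b\in\mathcal I_B$, and $a$
separates the trace on $C$. If $Z$ separated the two chains, applying this
to whichever of $Z$ and $\N\setminus Z$ is not in $x$ would bound one of
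the chains in its ideal.
\end{proof}

Some of our tools are familiar. Separating the initial parts of a generic
gap in the course of a ccc iteration is due to Kunen (see \cite{Ba}); a
recent use of this method for coherent families is \cite{BM}. The poset of
finite modifications of members of a coherent family appears in
\cite{SS}. The device of either forcing with a ccc poset or destroying its
chain condition is as in \cite{AS}. The way in which disagreements inside
a coherent family determine an ultrafilter in Section 4 is reminiscent of
Todorcevic's ultrafilter of a coherent tree \cite{To}.

\section{Colourings and matchings}

We identify $\N$ with $\omega$. A \emph{tile} is either a coloured point
$(n,i)\in\N\times\N$, with support $\{n\}$, or an arrow $m\to n$ with
$m\ne n$, with support $\{m,n\}$. A \emph{piece} is a set of tiles of one
kind with pairwise disjoint supports. Pieces of the first kind are called
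\emph{colourings}, and those of the second kind \emph{matchings}. We only
compare pieces of the same kind.

The union of the supports of the tiles in $e$ is $\dom e$, and $e\res C$
is the set of tiles of $e$ that meet $C$. The \emph{conflict set}
$c(e,d)$ consists of the points of $\dom e\cap\dom d$ that $e$ and $d$
cover by different tiles. The pieces are \emph{compatible} if it is empty,
that is, if $e\cup d$ is a piece. They \emph{cohere} if it is finite. In
that case
\[
e\sqcup d=e\cup\bigl(d\setminus(d\res c(e,d))\bigr)
\]
is a piece that contains $e$ and almost contains $d$. For a matching $e$,
the sets of initial and terminal points of its arrows are $\tail e$ and
$\head e$.

\begin{lemma}\label{glue}
Let $\E$ be a family of pairwise cohering matchings whose domains generate
the ideal dual to $x\in\Nstar$. Then $x$ is a symmetric tie-point, with
$\mathcal I_A$ and $\mathcal I_B$ generated mod finite by the sets
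$\tail e$ and $\head e$ $(e\in\E)$ respectively.
\end{lemma}

\begin{proof}
Exchanging the ends of the arrows of $e$ gives an involution of
$(\dom e)^*$. These involutions agree on overlaps. Their union is an
involution of $\Nstar\setminus\{x\}$ that exchanges the complementary open
sets $\bigcup_e(\tail e)^*$ and $\bigcup_e(\head e)^*$. It extends to the
one-point compactification $\Nstar$. As $x$ is in the closure of one of
the two sets, it is in the closure of both. The description of the ideals
follows by compactness.
\end{proof}

The next two lemmas dispose of finite errors. If $d\subset^*u$ are pieces,
the \emph{pattern} of $(d,u)$ is $(n,d\res n)$, where $n$ is least with
$\dom(d\setminus u)\subset n$. There are countably many patterns.

\begin{lemma}\label{pattern}
If $(d,u)$ and $(d',u')$ have the same pattern, then
$c(d,d')\subset c(u,u')$. In particular, the pieces almost contained in a
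fixed piece form countably many pairwise compatible families.
\end{lemma}

\begin{proof}
A point of $c(d,d')$ is at least $n$, since $d\res n=d'\res n$. The two
tiles covering it therefore belong to $u$ and to $u'$.
\end{proof}

Suppose that $y$ is a finite piece with $\dom y\subset\dom e$. Let
$W=\dom(e\res\dom y)$ and extend $y$ to a piece $z$ with domain $W$. For
matchings this is possible because $|W|$ is even. Let $e[y]$ be obtained
from $e$ by replacing $e\res W$ with $z$. Thus $y\subset e[y]=^*e$.

\begin{lemma}\label{patch}
If $s$ is compatible with $e[y]$, then $s$ has a cofinite subset $s'$,
compatible with $e$, with the following property. Whenever $d\supset y$ is
a piece and $d\setminus y$ is compatible with $e\cup s'$, the piece $d$ is
compatible with $s$.
\end{lemma}

\begin{proof}
The tiles of $s$ that meet $W$ belong to $z$. So $s'=s\setminus z$ misses
$W$ and is compatible with $e$. A tile of $d\setminus y$ meeting $W$ would
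belong to $e\res\dom y$ and so would meet $\dom y$, which is impossible.
Hence $d\setminus y$ misses $W$. Now $d$ and $s$ are both contained in $z$
on $W$, and they are compatible off $W$.
\end{proof}

We next record what can be done to a pregap. Let $e_{\alpha\beta}$ be the
colouring with value $0$ on $a_\alpha$ and $1$ on
$b_\beta\setminus a_\alpha$. Let $R$ be the poset of colourings almost
equal to some $e_{\alpha\beta}$, ordered by $\supset$. The union of a
filter meeting $\nu$ suitable dense sets almost contains every
$e_{\alpha\beta}$, and so separates the pregap. A poset has
\emph{precaliber $\kappa$} if every $\kappa$-sequence of conditions has a
centered subsequence of length $\kappa$.

\begin{lemma}\label{separate}
If $\mu,\nu,\kappa$ are regular and uncountable, then $R$ has precaliber
$\kappa$ unless $\kappa=\mu=\nu$.
\end{lemma}

\begin{proof}
By symmetry assume $\kappa\ne\mu$. Among $\kappa$ conditions, $\kappa$
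many have their index $\alpha$ below a fixed $\alpha^*<\mu$. They are
almost contained in the colouring that is $0$ on $a_{\alpha^*}$ and $1$
elsewhere. Apply Lemma \ref{pattern}.
\end{proof}

The following is essentially known; a similar splitting of a gap is used
in \cite[\S1]{DS2}. We include a proof.

\begin{proposition}\label{MA}
$\mathrm{MA}_{\aleph_1}$ implies that no tie-point has $\bb$-type
$(\omega_1,\omega_1)$. MA implies that no tie-point has a $\bb$-type below
$\cc$, and that every symmetric tie-point is a $P_\cc$-point.
\end{proposition}

\begin{proof}
Suppose $x$ has type $(\omega_1,\omega_1)$. Take the pregap from
Proposition \ref{gap} and put $e_\alpha=e_{\alpha\alpha}$. For uncountable
$X_0,X_1\subset\omega_1$, let $Z_i$ be the set of $k$ such that
$e_\alpha(k)=i$ for uncountably many $\alpha\in X_i$. All but countably
many $\alpha\in X_i$ have $e_\alpha^{-1}(i)\subset Z_i$. As the pregap is
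not separated, $Z_0\cap Z_1$ is infinite. Applying this twice, we see that
for every $n$, every uncountable set contains $\alpha,\beta$ with
$|c(e_\alpha,e_\beta)\setminus n|\ge2$.

Consider the triples $(n,s,F)$ where $s\subset n$, $F\subset\omega_1$ is
finite, and $c(e_\alpha,e_\beta)$ meets both $s$ and $n\setminus s$ for
distinct $\alpha,\beta\in F$. Order them by end-extension of $(n,s)$ and
enlargement of $F$. This poset is ccc. Indeed, given uncountably many
conditions, we may assume that the sets $F$ form a $\Delta$-system with
non-empty remainders. After increasing $n$ and thinning out, $(n,s)$ is
constant and $\dom(e_\alpha\setminus e_\beta)\subset n$ whenever $\alpha$
is the least element of a remainder and $\beta$ is in that remainder. The
least elements of some two remainders have two conflicts outside $n$.
These are conflicts for all pairs across the two remainders, and we
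amalgamate by putting exactly one of them into $s$.

By $\mathrm{MA}_{\aleph_1}$ some filter contains uncountably many of the
conditions $(0,\emptyset,\{\alpha\})$. This gives $C\subset\N$ and
uncountably many $e_\alpha$, any two of which conflict both inside and
outside $C$. We may assume $C\notin x$. The trace on $C$ is separated,
which contradicts Lemma \ref{pattern}.

Now assume MA. An $(\omega,\nu)$-pregap with $\nu<\bb=\cc$ is separated,
and Lemma \ref{separate} handles the other remaining types below $\cc$.
For a symmetric tie-point $\bb(\mathcal I_A)=\bb(\mathcal I_B)$, so both
equal $\cc$ and $x$ is a $P_\cc$-point.
\end{proof}

All iterations below have finite support and ccc iterands, and $V_\alpha$
is the extension by $P_\alpha$. We often use the fact that, given $\kappa$
conditions in a ccc poset with $\kappa$ regular and uncountable, some
condition forces that $\kappa$ many of them are in the generic filter.

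\section{Every point can be a tie-point}

\begin{theorem}\label{main1}
Let $\theta=\theta^{<\theta}>\omega_1$. There is a ccc forcing extension
in which MA holds, $\cc=\theta$, and:
\begin{enumerate}
\item for every non-empty closed nowhere dense $K\subset\Nstar$ and every
finite $n\ge2$, the set $\Nstar\setminus K$ can be partitioned into $n$
open sets, each with $K$ in its closure;
\item a point of $\Nstar$ is a symmetric tie-point if and only if it is a
$P_\cc$-point.
\end{enumerate}
In particular every point is a tie-point, and no proper dense subspace of
$\Nstar$ is $C^*$-embedded.
\end{theorem}

We add a tree of size $\theta$ whose nodes carry pieces that cohere along
each branch. Every short branch will be extendable in all the ways we
need, and each $K$ or $x$ will then select its own long branch. The danger
is an uncountable family of pairwise incompatible pieces along a short
branch. We must exclude this even for branches that appear long after all
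of their nodes.

\begin{definition}
A \emph{lattice} is a family of fewer than $\theta$ subsets of $\N$ that
contains $\emptyset$ and is closed under finite unions and finite changes.
A \emph{labelled tree} is a tree $T$ with two roots, in which each node
$\nu$ carries a piece $f_\nu$ and a lattice $I_\nu$. The nodes above one
root carry colourings, and those above the other carry matchings. At the
roots, $f_\nu=\emptyset$ and $I_\nu=[\N]^{<\omega}$. We put
\[
E_\nu=\{e: e\text{ is a piece and }e=^*f_\nu\res Y
\text{ for some }Y\in I_\nu\},
\]
and require that $E_\nu\subset E_{\nu'}$ whenever $\nu<\nu'$.

A \emph{branch} is a non-empty downward closed chain, not necessarily
maximal. For a branch $b$ let $S(b)=\bigcup_{\nu\in b}E_\nu$, ordered by
$\supset$.
\end{definition}

The members of $S(b)$ cohere, and $S(b)$ is closed under $\sqcup$ and
finite changes. So compatibility in $S(b)$ is compatibility of pieces. We
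will maintain:
\begin{equation}\tag{$*$}
S(b_1)\times\dots\times S(b_m)\text{ is ccc for all branches }
b_1,\dots,b_m.
\end{equation}
A poset \emph{preserves} $(*)$ if it forces $(*)$ for the same labelled
tree, new branches included.

A \emph{tagged piece} is a pair $(\nu,e)$ with $e\in E_\nu$. Two tagged
pieces \emph{clash} if their nodes are comparable and their pieces are
incompatible. Two $m$-tuples of tagged pieces clash if they do so in some
coordinate.

We use two standard facts about a tree $U$ with no uncountable chain.
First, among uncountably many pairwise disjoint finite subsets of $U$
there are two such that each member of one is incomparable with each
member of the other \cite{BMR}. Second, a poset whose square is ccc adds
no uncountable chain to $U$. Let $A(U)$ be the usual specializing poset,
consisting of the finite partial maps from $U$ to $\omega$ that are
one-to-one on chains.

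\begin{lemma}\label{thin}
Assume $(*)$. Let $t_i$ $(i<\omega_1)$ be $m$-tuples of tagged pieces, and
let $F_i$ $(i<\omega_1)$ be pairwise disjoint finite sets of nodes whose
union has no uncountable chain. Then there are $i<j$ such that $t_i$ and
$t_j$ do not clash and each member of $F_i$ is incomparable with each
member of $F_j$.
\end{lemma}

\begin{proof}
Thin out so that each coordinate $l$ is of one of two kinds:
\begin{enumerate}
\item[(a)] all its nodes lie on one branch $b_l$;
\item[(b)] its nodes are distinct and include no uncountable chain.
\end{enumerate}
Add to $F_i$ the nodes of $t_i$ of kind (b). A node belongs to only
finitely many of the enlarged sets, so we may thin out to keep them
disjoint. Their union still has no uncountable chain.

Force with the product of the $S(b_l)$ of kind (a), in such a way that the
generic filter contains the corresponding part of $t_i$ for uncountably
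many $i$. The square of this product is ccc by $(*)$. The two facts above
give $i<j$ as required in the extension, and the conclusion is absolute.
\end{proof}

To see that a poset $Q$ is ccc and preserves $(*)$, it suffices to check
the following.
\begin{equation}\tag{$**$}
\parbox{0.82\textwidth}{For any $q_i\in Q$ and $m$-tuples $t_i$ of tagged
pieces $(i<\omega_1)$, there are $i<j$ such that $q_i,q_j$ are compatible
and $t_i,t_j$ do not clash.}
\end{equation}
Indeed, if some condition forces a counterexample to $(*)$, take $q_i$
below it deciding the $i$-th member of the antichain, together with tags
on the relevant branches. This family violates $(**)$.

\begin{lemma}\label{kill}
Assume $(*)$, and suppose that $Q$ is ccc and does not preserve $(*)$.
Then some ccc poset, of size at most $\theta$, preserves $(*)$ and adds an
uncountable antichain to $Q$.
\end{lemma}

\begin{proof}
Take $(q_i,t_i)$ violating $(**)$ and thin out into kinds (a) and (b) as
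above. Let $U$ be the set of nodes of kind (b). Let $S$ be the product of
the $S(b_l)$ of kind (a), restricted to a condition forcing that
uncountably many $t_i$ have their part of kind (a) in the generic filter.
Our trees have size at most $\theta$, and hence so does $S\times A(U)$.

The poset $S\times A(U)$ satisfies $(**)$ by Lemma \ref{thin}. To see
this, treat the conditions from $S$ as extra coordinates, tagged on the
branches $b_l$. Arrange that the conditions from $A(U)$ form a
$\Delta$-system and agree on its root, and use the remainders as the sets
$F_i$.

In the extension there are uncountably many $i$ whose parts of kind (a)
are pairwise compatible, and on which the specializing function is
constant in each coordinate of kind (b). No two of these $t_i$ clash, so
the corresponding $q_i$ form an antichain.
\end{proof}

We now describe how a branch is extended. For matchings we must cover a
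given set $C\notin x$ without letting the domain enter $x$, although $x$
is not yet known. We do this by adding two matchings that use disjoint
sets of points outside $C$.

\begin{definition}
A \emph{task} is a triple $(b,I,C)$ such that $b$ is a branch, $I$ is a
lattice containing $\dom e$ for each $e\in S(b)$, and every member of $I$
is almost contained in $C$. We require $C=\N$ if $b$ carries colourings,
and that $\N\setminus C$ is infinite if $b$ carries matchings.

For $e\in S(b)$ let $\out e=\dom(e\res C)\setminus C$, a finite set. Put
\[
Q(b,C)=\{(e^0,e^1)\in S(b)^2:\out e^0\cap\out e^1=\emptyset\},
\]
ordered coordinatewise. A condition is \emph{guarded} if
$\out e^0\subset\dom e^1$ and $\out e^1\subset\dom e^0$.
\end{definition}

\begin{lemma}\label{node}
Let $(b,I,C)$ be a task.
\begin{enumerate}
\item The guarded conditions are dense.
\item If $(e^0,e^1)$ is guarded and $s\in S(b)$ is compatible with $e^0$,
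then $(e^0\cup s,e^1)$ is a condition. The same holds in the other
coordinate.
\item If $(*)$ holds, then $Q(b,C)$ is ccc and preserves $(*)$.
\item The generic pieces $f^0,f^1$ have domain $\N$ and almost contain
every member of $S(b)$, and
$\dom(f^0\res C)\cap\dom(f^1\res C)=C$.
\item For colourings, $f^0$ takes every value infinitely often on each
infinite ground model set that is almost disjoint from the domains of all
members of $S(b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For colourings all the sets $\out e$ are empty, and (1) and (2) are
trivial. For matchings, join each point of $\out e^1\setminus\dom e^0$ to
an unused point outside $C$, add these arrows to $e^0$, and do the same
for $e^1$. This leaves both sets $\out e^\varepsilon$ unchanged and proves
(1).

In a guarded condition, each point of $\out e^1$ is covered by an arrow of
$e^0$ that misses $C$. So it is outside $\out e$ for every piece
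$e\supset e^0$. This proves (2). It also shows that two guarded conditions
that are compatible coordinatewise have their union as a common extension.
Hence $(**)$ follows from Lemma \ref{thin}, which gives (3).

By (1) and (2), it is dense to replace $e^0$ by $e^0\sqcup s$ for a given
$s\in S(b)$, and to cover a given point. We may also give an uncovered
point any colour. This yields (4) and (5).
\end{proof}

\begin{definition}\label{iter1}
We define an iteration $\langle P_\sigma,\dot Q_\sigma:\sigma<\theta\rangle$
and labelled trees $T_\sigma\in V_\sigma$. Start with the two roots, let
$Q_0$ be trivial, and take unions of the trees at limits. Use
$\theta^{<\theta}=\theta$ to arrange that each task and each poset on an
ordinal below $\theta$ that appears in the construction is considered at
cofinally many stages.

If a task $(b,I,C)$ is considered at stage $\sigma$, force with $Q(b,C)$.
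Add two nodes $(\sigma,0)$ and $(\sigma,1)$, said to have \emph{stage}
$\sigma$, each with $b$ as its set of predecessors. The node
$(\sigma,\varepsilon)$ carries $f^\varepsilon$ and $I$.

If a ccc poset $Q$ is considered, force with $Q$ if it preserves $(*)$,
and otherwise with the poset from Lemma \ref{kill}. In all other cases use
the trivial poset.
\end{definition}

Each $s\in S(b)$ is almost equal to $f^\varepsilon\res\dom s$, so the
enlarged tree is again a labelled tree. We must show that $(*)$ holds at
every stage. Say that two branches \emph{share} the stage $\sigma$ if each
has a node of that stage. In that case they have the same nodes below
stage $\sigma$.

\begin{lemma}\label{reduce1}
Let $0<\gamma\le\beta$ and $p\in P_\beta$, and let $t$ be a $P_\beta$-name
for an $m$-tuple of tagged pieces from $T_\beta$. Suppose $p$ forces that
no two of the $m$ branches ending in the nodes of $t$ share a stage
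$\ge\gamma$. Then there are $p^*\in P_\gamma$ and a $P_\gamma$-name $t^*$
for an $m$-tuple from $T_\gamma$ with the following property.

If $q\le p^*$ in $P_\gamma$, $s$ is a $P_\gamma$-name for an $m$-tuple
from $T_\gamma$, and $q$ forces that $s$ does not clash with $t^*$, then
some $r\le p,q$ in $P_\beta$ forces that $s$ does not clash with $t$.
\end{lemma}

\begin{proof}
We use induction on $\beta$, the case $\beta=\gamma$ being trivial. We may
strengthen $p$ freely. A tagged piece whose node is in $T_\sigma$ belongs
to $V_\sigma$. So if $\beta$ is a limit, we may assume that $p$ and $t$
belong to an earlier stage.

Let $\beta=\sigma+1$. We may assume that $p$ decides the nodes of $t$, and
that each coordinate with node in $T_\sigma$ is given by a
$P_\sigma$-name. If this covers all coordinates, apply the induction
hypothesis to $p\res\sigma$ and let $r(\sigma)=p(\sigma)$.

Otherwise exactly one coordinate has stage $\sigma$, say the first, and by
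symmetry it is $((\sigma,0),d)$. Let $b$ be the branch used at stage
$\sigma$. Strengthen $p$ to decide the finite piece $y=d\setminus f^0$.
Strengthen it again so that $p(\sigma)$ is forced to be a guarded pair
$(e^0,e^1)$ with $\dom y\subset\dom e^0$. Let $t'$ be obtained from $t$ by
replacing the first coordinate with $e^0[y]$, tagged by a node of $b$. The
induction hypothesis applies to $p\res\sigma$ and $t'$, and gives $p^*$
and $t^*$.

Given $q$ and $s$, choose $r\res\sigma\le p\res\sigma,q$ forcing that $s$
does not clash with $t'$. We define $r(\sigma)$ in $V_\sigma$. Let
$(\nu,s_1)$ be the first coordinate of $s$. If $\nu\notin b$, then $\nu$
is incomparable with $(\sigma,0)$, and we keep $p(\sigma)$. If $\nu\in b$,
then $s_1\in S(b)$ and $s_1$ is compatible with $e^0[y]$. Take $s_1'$ from
Lemma \ref{patch} and put $r(\sigma)=(e^0\cup s_1',e^1)$, which is a
condition by Lemma \ref{node}(2). It forces that $f^0$ contains both
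$d\setminus y$ and $e^0\cup s_1'$. Hence it forces that $d$ is compatible
with $s_1$.
\end{proof}

\begin{lemma}\label{star}
For every $\alpha\le\theta$, the tree $T_\alpha$ satisfies $(*)$ in
$V_\alpha$.
\end{lemma}

\begin{proof}
At the start each $S(b)$ is countable. Each iterand preserves $(*)$ for
the existing tree. If $b$ ends in a new node, then $S(b)$ is
$\sigma$-centered by Lemma \ref{pattern}. This settles the successor case.

Let $\alpha$ be a limit, and suppose $p$ forces that
$S(b_1)\times\dots\times S(b_m)$ has an uncountable antichain. We may
assume the branches are distinct: if two coordinates use the same branch,
replace their entries $e,d$ by $e\sqcup d$ and apply Lemma \ref{pattern}.
Distinct branches share only boundedly many stages, so we may assume $p$
forces that no two of them share a stage $\ge\gamma_0$, where
$0<\gamma_0<\alpha$. For $i<\omega_1$ choose $p_i\le p$ and a name $t_i$,
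both belonging to a stage before $\alpha$, such that $p_i$ forces that
$t_i$ is the $i$-th member of the antichain with tags on the branches
$b_l$. It suffices to find $i<j$ and a common extension of $p_i,p_j$
forcing that $t_i,t_j$ do not clash.

If $\cf\alpha\ne\omega_1$, uncountably many pairs $(p_i,t_i)$ belong to
one stage $\gamma<\alpha$. Take a generic filter for $P_\gamma$ containing
uncountably many of these $p_i$ and apply Lemma \ref{thin} in $V_\gamma$.

Otherwise let $\langle\delta_i:i<\omega_1\rangle$ be increasing,
continuous and cofinal in $\alpha$, with $\delta_0\ge\gamma_0$. For each
limit $i$, apply Lemma \ref{reduce1} to $(p_i,t_i)$ at $\delta_i$, to get
$(p_i^*,t_i^*)$. After strengthening $p_i^*$, this pair belongs to a stage
before $\delta_i$. By pressing down there are $\gamma$ and an uncountable
$X$ such that, for $i<j$ in $X$, the pair $(p_i^*,t_i^*)$ belongs to stage
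$\gamma<\delta_i$ and the pair $(p_i,t_i)$ belongs to stage $\delta_j$.

As in the first case, there are $i<j$ in $X$ and $q\le p_i^*,p_j^*$ in
$P_\gamma$ forcing that $t_i^*,t_j^*$ do not clash. Use the property of
$(p_i^*,t_i^*)$ with $s=t_j^*$. We get $r\le p_i,q$ forcing that $t_j^*$
does not clash with $t_i$, and $r\res\delta_j$ already forces this. Now
use the property of $(p_j^*,t_j^*)$ with the condition $r\res\delta_j$ and
$s=t_i$. This gives the required extension of $p_i$ and $p_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
By Lemmas \ref{kill}, \ref{node} and \ref{star}, the iteration is well
defined and ccc. Work in $V_\theta$. A ccc poset of size less than
$\theta$ was considered after any given fewer than $\theta$ dense sets had
appeared. Its chain condition was not destroyed, so we forced with it.
Thus MA holds and $\cc=\theta$. Likewise, every task whose branch has size
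less than $\theta$ was carried out. Enumerate the subsets of $\N$ as
$\{Y_\xi:\xi<\theta\}$.

(1) Let $J=\{Y:Y^*\cap K=\emptyset\}$. We choose increasing nodes
$\nu_\xi$ above the root for colourings, with $I_{\nu_\xi}\subset J$. At
step $\xi$ let $b$ consist of the root and the nodes already chosen, and
let $I'=\bigcup_{\nu\in b}I_\nu$. If $Y_\xi\in J$, let $Z=Y_\xi$.
Otherwise $\pp=\theta$ gives an infinite $Z\subset Y_\xi$ almost disjoint
from every member of $I'$. Since $K$ is nowhere dense, we may shrink $Z$
so that $Z\in J$. Let $I$ be the lattice generated by $I'\cup\{Z\}$, and
let $\nu_\xi=(\sigma,0)$, where the task $(b,I,\N)$ was carried out at
stage $\sigma$.

The members of $\E=\bigcup_\xi E_{\nu_\xi}$ cohere, and their domains are
exactly the members of $J$. So the open sets
\[
U_k=\bigcup_{e\in\E}\{j\in\dom e:e(j)\equiv k \bmod n\}^*
\qquad(k<n)
\]
partition $\Nstar\setminus K$. If $Y_\xi^*$ meets $K$, then by Lemma
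\ref{node}(5) it meets every $U_k$. Hence $K\subset\overline{U_k}$.

(2) Let $x$ be a $P_\cc$-point. We choose increasing nodes $\nu_\xi$ above
the root for matchings, so that no member of $E_{\nu_\xi}$ has its domain
in $x$. At step $\xi$ define $b$ as before. Since $|S(b)|<\cc$, there is
$C\notin x$ that almost contains $\dom e$ for every $e\in S(b)$, and that
contains $Y_\xi$ if $Y_\xi\notin x$. Let $I$ be the lattice generated by
$C$ and these domains. The task $(b,I,C)$ produced $f^0,f^1$ at some stage
$\sigma$. By Lemma \ref{node}(4) there is $\varepsilon$ with
$\dom(f^\varepsilon\res C)\notin x$. Put $\nu_\xi=(\sigma,\varepsilon)$.
Every member of $E_{\nu_\xi}$ is almost contained in
$f^\varepsilon\res C$, so the recursion continues.

Lemma \ref{glue} applies to $\bigcup_\xi E_{\nu_\xi}$ and shows that $x$
is a symmetric tie-point. The converse is in Proposition \ref{MA}.

Finally, suppose a dense subspace omits $x$, and apply (1) to $K=\{x\}$.
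The characteristic function of $U_0$ is continuous on that subspace and
has no continuous extension to $x$.
\end{proof}

\section{A spectrum of symmetric tie-points}

\begin{theorem}\label{main2}
Let $\theta=\theta^{<\theta}>\omega_1$, and let $\Lambda$ be any set of
regular uncountable cardinals below $\theta$. There is a ccc forcing
extension satisfying $\mathrm{MA}(\sigma\text{-centered})$ and
$\cc=\theta$ in which:
\begin{enumerate}
\item for each $\kappa\in\Lambda$ there is a decomposition
$\Nstar=A_\kappa\bowtie_{x_\kappa}B_\kappa$ of $\bb$-type
$(\kappa,\kappa)$ whose halves are exchanged by an involution;
\item no tie-point has any other $\bb$-type below $\cc$.
\end{enumerate}
If $\omega_1\notin\Lambda$, then $\mathrm{MA}_{\aleph_1}$ holds as well.
\end{theorem}

We first add, for each $\kappa\in\Lambda$, a generic
$\subset^*$-increasing sequence $\langle e^\kappa_\xi:\xi<\kappa\rangle$
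of matchings, called the \emph{seeds}. We then enlarge this coherent
family until its domains generate a maximal ideal. To keep the ideal
proper, we ensure that the conflicts within any $\kappa$ members can be
concentrated on a finite block where they are completely arbitrary. Given
$C\subset\N$, half of the block lies on one side of $C$, and this will let
us cover the other side by a single matching.

\begin{definition}
A \emph{system} is a sequence $\langle\E_\kappa:\kappa\in\Lambda\rangle$,
where $\E_\kappa$ is a family of pairwise cohering matchings that contains
$\emptyset$ and the seeds $e^\kappa_\xi$ and is closed under $\sqcup$ and
finite changes. A \emph{tuple} is a function $t$ on $\Lambda$ with
$t(\kappa)\in\E_\kappa$ and with finite support
$\{\kappa:t(\kappa)\ne\emptyset\}$. Operations on tuples are
coordinatewise. The tuples form a poset $\mathbb E$ under $\supset$.

A \emph{$\kappa$-family} is a sequence of tuples
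$\langle t_\xi:\xi\in X\rangle$ with $X\in[\kappa]^\kappa$. Let
$B\subset\N$ be finite, non-empty and of even size. A \emph{fan on $B$} in
this family assigns an index $\xi(\pi)\in X$ to each matching $\pi$ with
domain $B$, so that:
\begin{enumerate}
\item[(F1)] $\pi\subset e^\kappa_{\xi(\pi)}$, and $\pi$ is compatible with
$t_{\xi(\pi)}(\kappa)$;
\item[(F2)] any two of the tuples $t_{\xi(\pi)}$ are compatible in the
coordinates other than $\kappa$, and in coordinate $\kappa$ their
conflicts lie in $B$.
\end{enumerate}
The system is \emph{good} if $\mathbb E$ is ccc and, for each
$\kappa\in\Lambda$, every $\kappa$-family has fans on arbitrarily large
sets.
\end{definition}

Below, shrinking $X$ always means passing to a subset of the same
cardinality.

\begin{lemma}\label{fans}
Let $\langle t_\xi:\xi\in X\rangle$ be a $\kappa$-family.
\begin{enumerate}
\item A fan on $B$ yields one on each non-empty $B'\subset B$ of even
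size. So in a good system, large fans can be found outside any finite set.
\item Suppose $u_\xi$ are tuples with $t_\xi\subset^*u_\xi$. After
shrinking $X$ there is $n$ such that every fan for the $u_\xi$ on a set
disjoint from $n$ is a fan for the $t_\xi$. Similarly, an uncountable
family can be shrunk so that $t_\xi,t_\eta$ are compatible whenever
$u_\xi,u_\eta$ are.
\item Suppose a matching $d$ coheres with all the seeds $e^\kappa_\xi$.
After shrinking $X$ there is $n$ such that $B\cap\dom d\subset n$ whenever
there is a fan on $B$. In a good system it follows that $\dom d$ is
co-infinite.
\item If the system is good and a matching $f$ coheres with every member
of $\E_\kappa$, then the system generated by adjoining $f$ to $\E_\kappa$
is good.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix a matching $\pi_0$ with domain $B\setminus B'$ and assign
$\xi(\pi\cup\pi_0)$ to $\pi$. By (F1) there are no conflicts in
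$B\setminus B'$.

(2) Make the supports of the $t_\xi$ a $\Delta$-system. Make the pattern
of $(t_\xi(\lambda),u_\xi(\lambda))$ constant for $\lambda$ in the root
and for $\lambda=\kappa$, and let $n$ come from the pattern at $\kappa$.
Lemma \ref{pattern} gives (F2) and the last assertion. A tile of
$t_\xi(\kappa)$ meeting $B$ belongs to $u_\xi(\kappa)$, which gives (F1).

(3) Shrink so that $c(d,e^\kappa_\xi)\subset n$ for all $\xi\in X$. By
(F1), every $\pi$ covers a point of $(B\cap\dom d)\setminus n$ by the same
arrow as $d$ does. There can be no such point, since that arrow can be
reversed.

(4) Each member of the enlarged family is almost contained in $f\cup d$
for some $d\in\E_\kappa$ compatible with $f$. By (2) we need only consider
tuples whose coordinate $\kappa$ has the form $f\cup d_\xi$. Their
conflicts are those of the old tuples with $d_\xi$ in that coordinate. By
(3), the fans for $\kappa$ can be taken disjoint from $\dom f$, so (F1)
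also carries over.
\end{proof}

We add the seeds by a version of Hechler's poset for adding towers.

\begin{definition}
A condition in $Q_0$ is $(n,F,\langle s_i:i\in F\rangle)$, where $F$ is a
finite subset of $\{(\kappa,\xi):\xi<\kappa\in\Lambda\}$ and each $s_i$ is
a matching with $\dom s_i\subset n$. The condition
$(n',F',\langle s_i'\rangle)$ extends it if $n'\ge n$, $F'\supset F$, and:
\begin{enumerate}
\item for $i\in F$, $s_i\subset s_i'$ and
$\dom(s_i'\setminus s_i)\subset[n,n')$;
\item $s'_{\kappa,\xi}\setminus s_{\kappa,\xi}\subset s'_{\kappa,\eta}$
whenever $(\kappa,\xi),(\kappa,\eta)\in F$ and $\xi<\eta$.
\end{enumerate}
The seed $e^\kappa_\xi$ is the union of the $s_{\kappa,\xi}$ in the
generic filter. In the \emph{initial system}, $\E_\kappa$ consists of the
matchings that are finite or almost equal to some $e^\kappa_\xi$.
\end{definition}

\begin{lemma}\label{base}
$Q_0$ is ccc and forces that the initial system is good.
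\end{lemma}

\begin{proof}
The chain condition follows from the $\Delta$-system lemma. Consider a
name for a $\kappa$-family and a condition $p$. There is
$X\in[\kappa]^\kappa$ such that for each $\xi\in X$ some $p_\xi\le p$
forces $\xi$ into the index set. Write $n_\xi,F_\xi$ for its first two
components. We may assume that $(\kappa,\xi)\in F_\xi$, that $p_\xi$
decides the support of $t_\xi$, and that for each $\lambda$ in that
support it forces
\[
t_\xi(\lambda)=w\quad\text{or}\quad
t_\xi(\lambda)=w\cup(e^\lambda_\eta\setminus s_{\lambda,\eta}),
\]
for a specified $w$ with $\dom w\subset n_\xi$ and a specified
$(\lambda,\eta)\in F_\xi$.

Shrink $X$ so that $n_\xi=n$, the sets $F_\xi$ form a $\Delta$-system, and
the conditions agree on its root. Arrange also that the root contains no
$(\kappa,\eta)$ with $\eta\ge\min X$, and that the supports form a
$\Delta$-system on whose root the matchings $w$ do not depend on $\xi$.

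Let $B=[n,n+m)$ with $m$ even, and choose distinct $\xi(\pi)\in X$. Form
the union of the conditions $p_{\xi(\pi)}$, raise $n$ to $n+m$, and add
$\pi$ to $s_{\kappa,\eta}$ whenever $(\kappa,\eta)\in F_{\xi(\pi)}$ and
$\eta\ge\xi(\pi)$. Add nothing else. The result extends each
$p_{\xi(\pi)}$ and forces (F1). The tuples have no conflicts below $n$. On
$B$, only coordinate $\kappa$ has tiles. From $n+m$ on, the seeds involved
are nested in each coordinate. So (F2) is forced as well.

The same argument, with $\omega_1$ tuples and no block $B$, shows that
$\mathbb E$ is ccc.
\end{proof}

As in this proof, a ccc poset $Q$ preserves the goodness of a given system
provided that $Q\times\mathbb E$ is ccc and the following holds for every
$\kappa\in\Lambda$.
\begin{equation}\tag{$\dagger$}
\parbox{0.82\textwidth}{Given a $\kappa$-family
$\langle t_\xi:\xi\in X\rangle$ and conditions $q_\xi\in Q$, there are
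fans on arbitrarily large sets for which the $q_{\xi(\pi)}$ have a common
extension.}
\end{equation}
Precaliber $\kappa$ implies $(\dagger)$ for $\kappa$, and precaliber
$\omega_1$ implies that $Q\times\mathbb E$ is ccc.

Fix a good system and $\kappa\in\Lambda$. Call $C\subset\N$
\emph{$\kappa$-small} if every $\kappa$-family has fans on arbitrarily
large sets disjoint from $C$.

\begin{lemma}\label{small}
\begin{enumerate}
\item For every $C$, either $C$ or $\N\setminus C$ is $\kappa$-small.
\item If $\mathcal D\subset\E_\kappa$ and $|\mathcal D|<\kappa$, then some
$\sigma$-centered poset of size less than $\kappa$ adds a $\kappa$-small
set that almost contains $\dom d$ for every $d\in\mathcal D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise there are an even $m$ and $\kappa$-families
$\langle t_\xi:\xi\in X\rangle$ and $\langle s_\eta:\eta\in Y\rangle$ such
that the first has no fan on an $m$-element set outside $C$, and the
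second has none on an $m$-element set inside $C$. For $\xi\in X$ choose
$\eta(\xi)\in Y\setminus\xi$, and let $u_\xi=t_\xi\sqcup s_{\eta(\xi)}$.
Apply Lemma \ref{fans}(2) twice, and shrink further so that
$\dom(e^\kappa_\xi\setminus e^\kappa_{\eta(\xi)})\subset n$ for a fixed
large $n$. A fan for the $u_\xi$ on a set $B$ of size $2m$ disjoint from
$n$ then gives fans on $B$ in both families. But $B$ has $m$ points on one
side of $C$, contradicting Lemma \ref{fans}(1).

(2) Use the pairs $(a,F)$ with $a\subset\N$ and $F\subset\mathcal D$
finite. An extension enlarges both sets, and adds to $a$ no point of
$\dom d$ for $d\in F$. Let $C$ be the complement of the union of the sets
$a$ in the generic filter. Then $\dom d\subset^*C$ for $d\in\mathcal D$.
Given a name for a $\kappa$-family, below any condition there is a single
$(a,F)$ deciding $\kappa$ of its members. By Lemma \ref{fans}(3) these
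have fans on arbitrarily large sets $B$ that miss $\dom d$ for all
$d\in F$. The extension $(a\cup B,F)$ forces $B\cap C=\emptyset$.
\end{proof}

\begin{definition}
Let $C$ be $\kappa$-small. For $e\in\E_\kappa$ put
$\rest e=\dom e\setminus\dom(e\res C)$. Let $Q_\kappa(C)$ be $\E_\kappa$
with the preorder
\[
e'\le e\iff e'\res C\supset e\res C\text{ and }\rest e'\supset\rest e.
\]
Its generic matching is the union $f$ of the pieces $e\res C$ for $e$ in
the generic filter.
\end{definition}

Note that $e'\supset e$ implies $e'\le e$. Conversely, suppose $e'\le e$.
Then $e\setminus e'$ is finite and its domain is contained in $\rest e'$.
So $e'[e\setminus e']$ is a condition that is equivalent to $e'$ and
contains $e$.

\begin{lemma}\label{cover}
$Q_\kappa(C)$ is ccc and preserves goodness. The matching $f$ is
compatible with every condition in the generic filter, coheres with every
member of $\E_\kappa$, and has $C\subset\dom f$.
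\end{lemma}

\begin{proof}
If $e''\le e$, then $e''\res C$ contains $e\res C$ and misses $\rest e$.
So $f$ is a matching compatible with each $e$ in the generic filter. Since
$e\sqcup d\le e$ for all $d\in\E_\kappa$, the matching $f$ coheres with
each such $d$. Domains of conditions are co-infinite, so it is dense to
cover any given point. Hence $C\subset\dom f$.

Now let conditions $q_\xi$ and tuples $t_\xi$ be given. Regard $q_\xi$ as
a tuple supported by $\{\kappa\}$, and apply Lemma \ref{fans}(2) to both
families with $u_\xi=t_\xi\sqcup q_\xi$. Compatible matchings have their
union as a common extension. This shows that $Q_\kappa(C)\times\mathbb E$
is ccc, and that $(\dagger)$ holds for each $\lambda\ne\kappa$ in
$\Lambda$.

For $\kappa$ itself, choose a common fan on a set $B$ disjoint from $C$.
By (F1), the arrows of $q_{\xi(\pi)}$ that meet $B$ lie inside $B$. Remove
them, take the union of what remains over all $\pi$, and add any matching
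with domain $B$. By (F2) this is a matching. It extends every
$q_{\xi(\pi)}$ because $B\cap C=\emptyset$.
\end{proof}

\begin{definition}\label{iter2}
We define an iteration of length $\theta$, beginning with $Q_0$, and a
system in each $V_\sigma$ for $\sigma>0$. At limits take the union of the
earlier systems. By bookkeeping, each request of the following kinds is
considered cofinally often, with $\omega$ consecutive stages set aside for
it. Unused stages are trivial.
\begin{enumerate}
\item[(I)] Given $\kappa\in\Lambda$ and $C\subset\N$, force with
$Q_\kappa(C)$ if $C$ is $\kappa$-small, and with
$Q_\kappa(\N\setminus C)$ otherwise. Adjoin $f$ to $\E_\kappa$.
\item[(II)] Given $\kappa\in\Lambda$ and $\mathcal D\subset\E_\kappa$ of
size less than $\kappa$, add $C$ as in Lemma \ref{small}(2) and then apply
(I) to it. The resulting $f$ almost contains every member of $\mathcal D$.
\item[(III)] Given a poset of size less than $\theta$ that has precaliber
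$\kappa$ for all $\kappa\in\Lambda\cup\{\omega_1\}$, force with it.
\item[(IV)] If $\omega_1\notin\Lambda$ and $Q$ is a ccc poset of size at
most $\omega_1$, force with $Q$ provided that $Q\times\mathbb E$ is ccc.
Otherwise take an antichain $\{(q_i,t_i):i<\omega_1\}$ in which the
supports of the $t_i$ form a $\Delta$-system. Apply (II) to
$\{t_i(\kappa):i<\omega_1\}$ for each $\kappa$ in the root.
\end{enumerate}
\end{definition}

In the second case of (IV), Lemma \ref{pattern} shows that uncountably
many $t_i$ are pairwise compatible in the resulting model. So $Q$ is no
longer ccc. In the first case, $Q$ has precaliber $\kappa$ for every
$\kappa\in\Lambda$ because of its size. By Lemmas \ref{fans}(4) and
\ref{cover} and the remarks following $(\dagger)$, goodness is preserved
at all successor stages. For limits we need the counterpart of Lemma
\ref{reduce1}.

\begin{lemma}\label{reduce2}
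Let $0<\gamma\le\beta$ and $p\in P_\beta$, and let $t$ be a $P_\beta$-name
for a tuple of the system at stage $\beta$. There are $p^*\in P_\gamma$
and a $P_\gamma$-name $t^*$ for a tuple at stage $\gamma$ with the
following property. If $q\le p^*$ in $P_\gamma$ forces that a tuple $s$ at
stage $\gamma$ is compatible with $t^*$, then some $r\le p,q$ in $P_\beta$
forces that $s$ is compatible with $t$.
\end{lemma}

\begin{proof}
We use induction on $\beta$. If some extension of $p$ forces that $t$
belongs to an earlier system, the induction hypothesis applies as in Lemma
\ref{reduce1}. So assume that $\beta=\sigma+1$, and that $p$ forces that
stage $\sigma$ adjoins $f$ to $\E_\kappa$.

We may assume that the coordinates of $t$ other than $\kappa$ are
$P_\sigma$-names. The piece $t(\kappa)$ is almost contained in $f\cup d$
for some old $d$, and it is dense for a condition to almost contain $d$.
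So we may assume that $p$ forces $t(\kappa)\subset^*f\cup e_0$, where
$e_0=p(\sigma)$. Strengthen $p$ to decide the finite piece
$y=t(\kappa)\setminus(f\cup e_0)$. By the observation before Lemma
\ref{cover}, the new condition $e=p(\sigma)$ can be taken to contain
$e_0$. We may also enlarge it so that $\dom y\subset\dom e$.

Apply the induction hypothesis to $p\res\sigma$ and the tuple obtained by
replacing $t(\kappa)$ with $e[y]$. Given $q$ and $s$, it provides
$r\res\sigma$ forcing that $s$ is compatible with this tuple. Take
$s'\subset s(\kappa)$ from Lemma \ref{patch} and put $r(\sigma)=e\cup s'$.
By Lemma \ref{cover}, $r$ forces that $f\cup e$ is compatible with
$e\cup s'$. Since $t(\kappa)\setminus y\subset f\cup e$, it forces that
$t(\kappa)$ is compatible with $s(\kappa)$.
\end{proof}

\begin{lemma}\label{good}
The system at stage $\alpha$ is good in $V_\alpha$ whenever
$0<\alpha\le\theta$.
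\end{lemma}

\begin{proof}
Let $\alpha$ be a limit and $\kappa\in\Lambda$. Given a name for a
$\kappa$-family and a condition $p$, choose $X\in[\kappa]^\kappa$ and
pairs $(p_\xi,t_\xi)$ for $\xi\in X$, each belonging to a stage before
$\alpha$, such that $p_\xi\le p$ forces that $t_\xi$ is the member of the
family with index $\xi$. We look for a large set $B$ and indices
$\xi(\pi)$ such that a common extension of the $p_{\xi(\pi)}$ forces that
they form a fan.

If $\cf\alpha\ne\kappa$, then $\kappa$ many of the pairs belong to one
stage $\gamma<\alpha$. Take a generic filter for $P_\gamma$ containing
$\kappa$ many of these $p_\xi$, and use goodness in $V_\gamma$.

Suppose $\cf\alpha=\kappa$. Let $\langle\delta_i:i<\kappa\rangle$ be
increasing, continuous and cofinal in $\alpha$. If $\xi$ is the $i$-th
element of $X$ and $i$ is a limit, put $\delta(\xi)=\delta_i$ and apply
Lemma \ref{reduce2} to $(p_\xi,t_\xi)$ at $\delta(\xi)$. Strengthen
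$p_\xi^*$ so that $(p_\xi^*,t_\xi^*)$ belongs to an earlier stage. By
pressing down, we can shrink $X$ and find $\gamma$ such that, for
$\xi<\eta$ in $X$, the pair $(p_\xi^*,t_\xi^*)$ belongs to stage
$\gamma<\delta(\xi)$ and the pair $(p_\xi,t_\xi)$ belongs to stage
$\delta(\eta)$.

As in the first case, there are an arbitrarily large $B$, indices
$\xi(\pi)$, and $q_0\in P_\gamma$ below all the $p^*_{\xi(\pi)}$, such that
$q_0$ forces that these indices form a fan for the $t_\xi^*$. The indices
are distinct by (F1). List them as $\xi_1<\dots<\xi_k$, with corresponding
matchings $\pi_1,\dots,\pi_k$, which we regard as tuples supported by
$\{\kappa\}$. By (F1) and (F2),
\[
u_0=\bigcup_{j}(t^*_{\xi_j}\setminus\pi_j)
\]
is forced to be a tuple whose coordinate $\kappa$ misses $B$.

We construct decreasing conditions $q_j$ and names for increasing tuples
$u_j$ whose coordinate $\kappa$ misses $B$. Suppose $q_{j-1}$ and
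$u_{j-1}$ are given and belong to stage $\delta(\xi_j)$. The tuple
$u_{j-1}\cup\pi_j$ contains $t^*_{\xi_j}$. So Lemma \ref{reduce2} gives
$q_j\le q_{j-1},p_{\xi_j}$ forcing that $t_{\xi_j}$ is compatible with
$u_{j-1}\cup\pi_j$. Put $u_j=u_{j-1}\cup(t_{\xi_j}\setminus\pi_j)$. If
$j<k$, replace $q_j$ by $q_j\res\delta(\xi_{j+1})$, which has the same
properties.

The condition $q_k$ forces that each $t_{\xi_j}$ is compatible with
$\pi_j$ and is contained in $u_k\cup\pi_j$. Hence it forces (F1) and (F2).

To see that $\mathbb E$ is ccc, repeat the argument with $\omega_1$ in
place of $\kappa$, two compatible tuples in place of the fan, and
$\pi_1=\pi_2=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Work in $V_\theta$. The requests (III) give
$\mathrm{MA}(\sigma\text{-centered})$ and $\cc=\theta$. If
$\omega_1\notin\Lambda$, the requests (IV) give $\mathrm{MA}_{\aleph_1}$.

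Fix $\kappa\in\Lambda$. The family $\E_\kappa$ is closed under $\sqcup$,
and its members have co-infinite domains by Lemmas \ref{good} and
\ref{fans}(3). So the domains generate a proper ideal, which is maximal by
(I). Lemma \ref{glue} gives a symmetric decomposition
$\Nstar=A_\kappa\bowtie_{x_\kappa}B_\kappa$. By (II) we have
$\bb(\mathcal I_{A_\kappa})\ge\kappa$.

Suppose the sets $\tail e^\kappa_\xi$ were bounded in
$\mathcal I_{A_\kappa}$. Then there would be $d\in\E_\kappa$, $n\in\N$ and
$X\in[\kappa]^\kappa$ with $\tail e^\kappa_\xi\subset n\cup\dom d$ for all
$\xi\in X$. By Lemma \ref{fans}, the family of empty tuples indexed by $X$
has a fan on a set $B$ disjoint from $n\cup\dom d$. By (F1), $B$ meets
$\tail e^\kappa_\xi$ for some $\xi\in X$, a contradiction. Thus the type
is $(\kappa,\kappa)$.

Now let a tie-point have type $(\mu,\nu)$ with $\nu<\theta$, and take the
unseparated pregap from Proposition \ref{gap}. Since $\nu<\bb$, we have
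$\mu>\omega$. The pregap belongs to some $V_\sigma$ with $\sigma<\theta$.
By Lemma \ref{separate} it was separated at a request (III), unless
$\mu=\nu\in\Lambda\cup\{\omega_1\}$. If $\omega_1\notin\Lambda$,
Proposition \ref{MA} excludes $\mu=\nu=\omega_1$. Hence
$\mu=\nu\in\Lambda$.
\end{proof}

\begin{corollary}
It is consistent that $\pp$ is arbitrarily large and $\Nstar$ has a
symmetric tie-point of $\bb$-type $(\omega_1,\omega_1)$.
\end{corollary}

A 2-to-1 image of $\Nstar$ not homeomorphic to $\Nstar$ was first obtained
in \cite{DS2}, by an analysis of homeomorphisms in an extension of a model
of PFA. Theorem \ref{main2} shows that the approach through types proposed
in \cite{DS1} also works, with $\bb$-types in place of $\delta$-types.

\begin{corollary}
In the model of Theorem \ref{main2}, let $\kappa<\lambda$ be in $\Lambda$.
The space obtained from $A_\kappa\oplus A_\lambda$ by identifying
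$x_\kappa$ with $x_\lambda$ is an exactly 2-to-1 continuous image of
$\Nstar$, and it is not homeomorphic to $\Nstar$.
\end{corollary}

\begin{proof}
Write $\Nstar$ as the sum of two copies of itself. Fold one copy onto
$A_\kappa$ and the other onto $A_\lambda$ by the two involutions. Every
point of the quotient has two preimages. The identified point is a
tie-point of $\bb$-type $(\kappa,\lambda)$, computed from the ideals of
clopen sets contained in the two halves. The space $\Nstar$ has no such
point.
\end{proof}

\section{Questions}

\begin{question}
Can every point of $\Nstar$ be a tie-point while all autohomeomorphisms of
$\Nstar$ are trivial?
\end{question}

\begin{question}
Is it consistent with $\mathrm{MA}+\neg\mathrm{CH}$ replaced by
$\pp>\omega_1$ in Theorem \ref{main1} that every P-point is a symmetric
tie-point?
\end{question}

\begin{question}
Which sets of pairs $(\mu,\nu)$, with $\mu<\nu$ allowed, can be the set of
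$\bb$-types below $\cc$ of tie-points?
\end{question}

\end{document}
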